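\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{rec}[thm]{Recollection}

\DeclareMathOperator{\DCoh}{D^b_{coh}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\area}{area}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
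\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Xss}{X^{\rm ss}}

\begin{document}

\title{Tilting bundles on rank-two linear GIT quotients and full barrel windows in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halpern-Leistner and Kemboi attach to a linear GIT quotient a strong exceptional collection of vector bundles, indexed by a ``barrel window''. They prove that it is full when the group has rank two and the stability parameter is close to the anticanonical character. We go beyond each of these two restrictions. In rank two, we show that for every stability parameter with finite stabilizers the collection extends to a tilting bundle. In particular, every smooth projective toric Deligne--Mumford stack of Picard rank two has a tilting bundle, although line bundles do not always suffice. In arbitrary rank, we show that the collection is full near the anticanonical character if the weights are quasi-symmetric modulo that character. For tori, this condition is also necessary for all generic translates of the window to be full.
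\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A vector bundle $P$ on a smooth proper Deligne--Mumford stack $Y$ is \emph{tilting} if $\Ext^{>0}(P,P)=0$ and $P$ split-generates $\DCoh(Y)$. Such a bundle identifies $\DCoh(Y)$ with the derived category of the finite dimensional algebra $\End(P)$. The first example was Beilinson's bundle $\cO\oplus\cdots\oplus\cO(n)$ on $\bP^n$ \cite{B78}. More generally, the sum of any full strong exceptional collection of vector bundles is tilting.

Halpern-Leistner and Kemboi ask which quotients of a vector space by a reductive group carry such a collection \cite[Question~1.1]{HLK}. We adopt their setting, over an algebraically closed field $k$ of characteristic zero.

\begin{hyp}\label{H:main}
$G$ is a reductive group, possibly disconnected, and $X$ is a representation of $G$ with weights $\beta_1,\dots,\beta_n$. A central cocharacter $\lambda_0$ with $\langle\lambda_0,\beta_i\rangle<0$ for all $i$ is given. Finally, $\ell$ is a rational character of $G$ such that $\Xss(\ell)$ is non-empty and has finite stabilizers. We write $Y=\Xss(\ell)/G$ for the quotient stack and $\omega^\ast=\sum_i\beta_i$ for the anticanonical weight.
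\end{hyp}

Call $\ell$ \emph{close to $\omega^\ast$} if $\Xss(\ell)=\Xss(\omega^\ast+\epsilon\ell)$ for all $\epsilon>0$. The main theorem of \cite{HLK} produces a strong exceptional collection $\cB(\theta,\ell)$ of vector bundles on $Y$, depending on a generic real character $\theta$; we recall it below. It also shows that $\cB(\theta,\omega^\ast)$ is full if $G$ has rank two and $\ell$ is close to $\omega^\ast$. Our first result allows any $\ell$.

\begin{thm}\label{T:rank_two}
Assume Hypotheses \ref{H:main}, and let $G$ have rank two. Then $Y$ has a tilting bundle. For any generic $\theta$, it can be chosen to contain every member of $\cB(\theta,\ell)$ as a direct summand.
\end{thm}

When $G$ is diagonalizable, this gives a tilting bundle on every smooth projective toric Deligne--Mumford stack \cite{BCS05} of Picard rank two, with no positivity assumption on the anticanonical bundle. Summands that do not come from representations of $G$ are unavoidable. The stacky blow-up of $\bP^2$ with weights $(1,m)$ has a tilting bundle made of line bundles only if $m\le 3$ (Proposition \ref{P:blowup}).

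Our second result allows any rank. We say that $X$ is \emph{quasi-symmetric modulo $\omega^\ast$} if, after projecting the weights to the quotient of the real weight space by $\bR\omega^\ast$, those on each line through the origin sum to zero. This is the condition of \cite{SVdB17}, applied to the group $\ker(\omega^\ast)$. It is automatic in rank two, where the quotient is itself a line.

\begin{thm}\label{T:any_rank}
Assume Hypotheses \ref{H:main}, with $G$ of arbitrary rank, and let $\ell$ be close to $\omega^\ast$.
\begin{enumerate}
\item If $X$ is quasi-symmetric modulo $\omega^\ast$, then $\cB(\theta,\omega^\ast)$ is a full strong exceptional collection in $\DCoh(Y)$ for every generic $\theta$.
\item Conversely, if $G$ is a torus and $\cB(\theta,\omega^\ast)$ generates $\DCoh(Y)$ as a triangulated category for every generic $\theta$, then $X$ is quasi-symmetric modulo $\omega^\ast$.
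\end{enumerate}
\end{thm}

Thus (1) contains the fullness theorem of \cite{HLK}, and (2) shows that for tori its hypothesis cannot be weakened. One question remains open in rank two. We do not prove that the new summands in Theorem \ref{T:rank_two} are exceptional, and we do not know whether $Y$ always has a full strong exceptional \emph{collection} of vector bundles when $\ell$ is far from $\omega^\ast$.

\medskip
\noindent\textbf{The barrel collection.}
\medskip

Fix a maximal torus $T\subset G$, with character lattice $M$, cocharacter lattice $N$, roots $\Phi$ and Weyl group $W=N_G(T)/Z_G(T)$. We call $h:=-\langle\lambda_0,-\rangle$ the \emph{height}, and put $a:=h(\omega^\ast)$. For $\lambda\in N_\bR$ let
\[
\eta_\lambda:=-\sum_i\min(0,\langle\lambda,\beta_i\rangle)+\sum_{\alpha\in\Phi}\min(0,\langle\lambda,\alpha\rangle),
\]
and consider the polytope
\begin{equation}\label{E:window}
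\overline\nabla_\ell:=\bigl\{\chi\in M_\bR : |h(\chi)|\le a/2,\ \ |\langle\lambda,\chi\rangle|\le\eta_\lambda/2\text{ for all }0\neq\lambda\in\ell^\perp\bigr\}.
\end{equation}
The barrel window $\nabla_\ell$ of \cite[Def.~2.6]{HLK} is a subset of $\overline\nabla_\ell$ that contains every point at which all of these inequalities are strict. We need nothing more about it. The collection $\cB(\theta,\ell)$ consists of the bundles $\cO_{\Xss}\otimes\sigma$, where $\sigma$ is an irreducible representation whose weights all lie in $\theta+\nabla_\ell$. We call $\theta\in M_\bR^W$ \emph{generic} if $\langle\lambda,\theta\rangle\notin\bQ$ for every $\lambda\in N$ that does not vanish on $M_\bR^W$. Almost every $\theta$ is generic, and such a $\theta$ is $\lambda_0$-generic in the sense of \cite[Def.~2.9]{HLK}.

\medskip
\noindent\textbf{Earlier work.}
\medskip

Projective toric stacks have full exceptional collections by Kawamata \cite{Ka06}, but these need not be strong or consist of bundles. In Picard rank two, full strong collections of line bundles are known for smooth toric varieties \cite{CM04}, for Fano stacks \cite{BH09}, and for nef-Fano stacks \cite{HLK}. In the Fano case, Tomonaga \cite{To25} classifies those whose endomorphism algebra has global dimension $\dim Y$. In Picard rank three, Efimov \cite{E14} found toric Fano varieties with no full exceptional collection of line bundles.

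Tilting bundles with summands of higher rank were constructed on rational surfaces by Hille and Perling \cite{HP14}, and on blow-ups along smooth centers by Bakhtary \cite{Ba26}. The stacks in Theorem \ref{T:rank_two} are in general built by weighted flips, which these results do not treat.

\medskip
\noindent\textbf{Main steps in the proofs.}
\medskip

For Theorem \ref{T:rank_two} we well-order the irreducible representations of $G$, starting with the barrel window. We do this so that all but finitely many of them are eliminated on $Y$ by a Koszul complex that is orthogonal, on one side, to all earlier ones. Each of the remaining representations then yields one new vector bundle (Proposition \ref{P:criterion}). That last step uses the gluing of silting objects \cite{AI12,LVY14}, together with Bakhtary's criterion for the glued object to be locally free \cite[Thm.~3.1]{Ba26}.

For Theorem \ref{T:any_rank}(1) we reverse the order of the reductions in \cite{HLK}. We first reduce to a cylinder of infinite height, by a variant of the algorithm of \v{S}penko--Van den Bergh \cite{SVdB17} and Halpern-Leistner--Sam \cite{HLS20}. Serre duality on a Calabi--Yau quotient by $\ker(\omega^\ast)$ then gives relations of height exactly $a$ inside the cylinder. The latter idea goes back to work on graded Gorenstein algebras \cite{O09,MM11}, and for rank-two tori a similar two-step structure appears in \cite{To25}. Part (2) is a volume computation.

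\section{Tilting bundles on linear GIT quotients}

\subsection{Preliminaries}\label{S:prelim}

All quotients are quotient stacks. Angle brackets around objects denote the thick subcategory they generate. For $\sigma$ in the set $\Irr(G)$ of irreducible representations, put $P_\sigma:=\cO_X\otimes\sigma$, and let $h(\sigma)$ be the common height of its weights. We have
\[
\RHom_{X/G}(P_\tau,P_\sigma)=\Hom_G(\tau,\sigma\otimes\Sym X^\ast).
\]
This is $k$ if $\tau=\sigma$, and otherwise it vanishes unless $h(\tau)<h(\sigma)$. By the syzygy theorem the $P_\sigma$ generate $\DCoh(X/G)$, so they form an infinite full strong exceptional collection when ordered by height.

Let $\cK\subset\DCoh(X/G)$ consist of the complexes whose cohomology is supported on the unstable locus. As for any open substack, restriction identifies $\DCoh(Y)$ with the Verdier quotient $\DCoh(X/G)/\cK$.

For $x\in X$, let $C(x)$ be the cone spanned by the weights that occur in $x$. By the Hilbert--Mumford criterion, $x$ is $\ell$-semistable if and only if $\ell\in C(gx)$ for all $g\in G$. If the semistable locus has finite stabilizers, then $\ell$ is an interior point of $C(x)$ for semistable $x$. Indeed, otherwise some cocharacter $\lambda\ne0$ is non-negative on $C(x)$ and zero on $\ell$, and $\lim_{t\to0}\lambda(t)x$ is a semistable point fixed by $\lambda$. These remarks apply to any representation of a reductive group.

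\begin{rec}[$K$-theory of toric quotients]\label{R:K}
Let a diagonalizable group with character group $A$ act on $\bA^n$ with weights $c=(c_1,\dots,c_n)$ spanning $A_\bR$. Let $\xi\in A_\bQ$ lie on no hyperplane spanned by weights. The torus fixed points of the GIT quotient correspond to the sets $B$ such that $(c_i)_{i\in B}$ is a basis of $A_\bR$ whose cone contains $\xi$. The Bia\l ynicki-Birula decomposition paves the quotient by cells $\bA^{d_B}/\Gamma_B$, where $\Gamma_B$ is the common kernel of the $c_i$ with $i\in B$. The cells have free $K_0$ and divisible $K_1$, so the boundary maps in the localization sequences vanish. Hence $K_0$ of the quotient is free of rank
\[
r(c,\xi):=\sum_B\Bigl|A\Big/\sum_{i\in B}\bZ c_i\Bigr|.
\]
If $\sum c_i=0$ in $A_\bR$, this number is independent of $\xi$, and we denote it by $r(c)$. Indeed, its jump across a wall is a sum of multiples of expressions $\sum_i\det(c_F,c_i)=0$, where $c_F$ is a basis of the wall.
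\end{rec}

\subsection{Adjoining one vector bundle}

The following lemma is the sufficiency half of \cite[Thm.~3.1]{Ba26}, which is stated there for schemes. We repeat the argument because we need it for stacks.

\begin{lem}\label{L:gluing}
Let $P$ be a vector bundle on $Y$ with $\Ext^{>0}(P,P)=0$, and let $R\to L$ be a morphism in $\DCoh(Y)$ whose cone lies in $\langle P\rangle$. Assume that
\begin{enumerate}
\item $\RHom(R,P)=0=\RHom(P,L)$, and $\Hom(R,L[i])=0$ for $i>0$;
\item $L$ and $R^\vee$ have no cohomology sheaves in positive degrees.
\end{enumerate}
Then there is a vector bundle $E$ with $\Ext^{>0}(P\oplus E,P\oplus E)=0$ and $\langle P,E\rangle=\langle P,L\rangle$.
\end{lem}

\begin{proof}
The category $\langle P\rangle$ is the homotopy category of bounded complexes of summands of powers of $P$. Represent the cone by such a complex $C$. Let $E$ be the fiber of the composition $L\to C\to C^{\le-1}$, where the truncation is the naive one. The octahedral axiom gives exact triangles
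\[
A\to E\to L,\qquad R\to E\to B,
\]
where $A=C^{\le-1}[-1]$ has terms in degrees $\le0$ and $B=C^{\ge0}$ has terms in degrees $\geq 0$. By (2), neither $E$ nor $E^\vee$ has cohomology in positive degrees. So the derived fibers of $E$ lie in degree zero, and $E$ is a vector bundle.

Let $i>0$. By (1), $\Hom(P,E[i])=\Hom(P,A[i])=0$ and $\Hom(E,P[i])=\Hom(B,P[i])=0$. The first of these vanishings implies $\Hom(B,E[i])=0$. Also $\Hom(R,E[i])=\Hom(R,L[i])=0$. The second triangle now gives $\Hom(E,E[i])=0$.
\end{proof}

\subsection{A criterion for the existence of a tilting bundle}

\begin{prop}\label{P:criterion}
Assume Hypotheses \ref{H:main}. Let $\prec$ be a well-ordering of $\Irr(G)$, and let $\Sigma$ be a subset of a finite initial segment. Suppose that for each $\sigma\notin\Sigma$ we are given a bounded complex $K_\sigma$ on $X/G$, such that
\begin{enumerate}
\item[(a)] one term of $K_\sigma$ is $P_\sigma$, and the other terms are sums of bundles $P_\tau$ with $\tau\prec\sigma$;
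\item[(b)] either $\RHom(P_\tau,K_\sigma)=0$ for all $\tau\prec\sigma$, or $\RHom(K_\sigma,P_\tau)=0$ for all $\tau\prec\sigma$;
\item[(c)] $\langle K_\sigma:\sigma\notin\Sigma\rangle=\cK$.
\end{enumerate}
Then $Y$ has a tilting bundle. If $\Sigma_0\subset\Sigma$ is an initial segment of $\Irr(G)$, the tilting bundle can be chosen to have $\bigoplus_{\sigma\in\Sigma_0}P_\sigma|_Y$ as a direct summand.
\end{prop}

\begin{proof}
For an initial segment $I\subset\Irr(G)$, put
\[
\cD_I=\langle P_\sigma:\sigma\in I\rangle,\qquad \cK_I=\langle K_\sigma:\sigma\in I\setminus\Sigma\rangle\subset\cD_I.
\]

\medskip
\noindent\textit{Step 1: the functor $\cD_I/\cK_I\to\DCoh(Y)$ is fully faithful.}
\medskip

Let $J=I\cup\{\sigma\}$ be the next initial segment. Suppose first that $\sigma\in\Sigma$. Then $\cK_J=\cK_I\subset\cD_I$, so a roof in $\cD_J$ between two objects of $\cD_I$ lies entirely in $\cD_I$. Thus $\cD_I/\cK_I\to\cD_J/\cK_J$ is fully faithful.

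Suppose next that $\sigma\notin\Sigma$. By (a) and (b), the categories $\cD_I$ and $\langle K_\sigma\rangle$ form a semiorthogonal decomposition of $\cD_J$ in one of the two orders. Likewise $\cK_I$ and $\langle K_\sigma\rangle$ form one of $\cK_J$. So $\cD_I\to\cD_J/\langle K_\sigma\rangle$ is an equivalence that carries $\cK_I$ onto $\cK_J/\langle K_\sigma\rangle$. Hence $\cD_I/\cK_I\to\cD_J/\cK_J$ is an equivalence.

Verdier quotients commute with increasing unions. By transfinite induction, $\cD_I/\cK_I\to\cD_J/\cK_J$ is therefore fully faithful for all initial segments $I\subset J$. For $J=\Irr(G)$ the target is $\DCoh(Y)$, by (c).

\medskip
\noindent\textit{Step 2: constructing the bundle.}
\medskip

For each finite initial segment $I\supset\Sigma_0$, we construct a vector bundle $Q_I$ on $Y$ without higher self-extensions such that $\langle Q_I\rangle=\langle P_\tau|_Y:\tau\in I\rangle$. Since $\cK_{\Sigma_0}=0$, Step 1 allows us to start with $Q_{\Sigma_0}=\bigoplus_{\tau\in\Sigma_0}P_\tau|_Y$. Let $J=I\cup\{\sigma\}$ be the next segment. If $\sigma\notin\Sigma$, then $K_\sigma|_Y=0$, and we take $Q_J=Q_I$.

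Suppose that $\sigma\in\Sigma$. The $P_\tau$ with $\tau\in J$, ordered by height, form a strong exceptional collection on $X/G$. Let $L$ be the left mutation of $P_\sigma$ to the beginning of this collection, and $R$ its right mutation to the end. We normalize the shifts so that there are morphisms $R\to P_\sigma\to L$ with cones in $\cD_I$. Then $L\in\cD_I^\perp$ and $R\in{}^\perp\cD_I$.

Each left mutation replaces a complex $F$ by the cone of $\RHom(P_\tau,F)\otimes P_\tau\to F$. By induction, $L$ is a complex of sums of $P_\tau$'s in degrees $\le0$. Dually, $R$ is such a complex in degrees $\ge0$. In particular $\Hom_{X/G}(R,L[i])=0$ for $i>0$.

As $\cK_J\subset\cD_I$, we have $L\in\cK_J^\perp$ and $R\in{}^\perp\cK_J$. So morphisms in $\cD_J$ into shifts of $L$, or out of shifts of $R$, are unchanged in $\cD_J/\cK_J$. By Step 1 they are unchanged on $Y$. Thus Lemma \ref{L:gluing} applies to $Q_I$ and $R|_Y\to L|_Y$, and we take $Q_J=Q_I\oplus E$.

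Once $I\supset\Sigma$, condition (a) and transfinite induction show that $\langle Q_I\rangle$ contains every $P_\sigma|_Y$. Then $Q_I$ is tilting.
\end{proof}

\section{Arbitrary GIT quotients by \texorpdfstring{$G$}{G} of rank \texorpdfstring{$2$}{2}}

In this section we prove Theorem \ref{T:rank_two}. If $T$ is not central in $G$, then $M_\bR^W=\bR\omega^\ast$, so $\ell$ is a positive multiple of $\omega^\ast$ and $\cB(\theta,\ell)$ is already full by \cite[Thm.~4.1]{HLK}. We therefore assume that $T$ is central. Then $G/T$ is finite, each $\sigma\in\Irr(G)$ has a single weight $\chi_\sigma$, and each weight occurs for finitely many $\sigma$.

\subsection{Koszul complexes}

Choose $0\neq\lambda\in N$ with $\langle\lambda,\ell\rangle=0$. No weight of $X$ is proportional to $\ell$, because a corresponding weight vector would be semistable and fixed by $\lambda$. So $X=X_+\oplus X_-$ as a representation of $G$, according to the sign of $\lambda$. Both summands are non-zero, and
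\[
\Xss(\ell)=(X_+\setminus0)\times(X_-\setminus0).
\]
Put $w_\pm=|\langle\lambda,\det X_\pm\rangle|$ and $a_\pm=h(\det X_\pm)$, so that $a=a_++a_-$. After replacing $\lambda$ by $-\lambda$ if necessary, we have $w_+\le w_-$.

For a decomposition $X=E\oplus E'$, consider the two complexes
\[
K_E(\sigma)=\cO_X\otimes\textstyle\bigwedge^\bullet E^\ast\otimes\sigma,\qquad
K^E(\sigma)=K_E(\sigma^\ast)^\vee=\cO_X\otimes\bigwedge^\bullet E\otimes\sigma.
\]
The first is the Koszul resolution of $\cO_{E'}\otimes\sigma$. We have
\begin{equation}\label{E:selfdual}
K^E(\sigma)\cong K_E(\sigma\otimes\det E)[-\dim E],
\end{equation}
and
\begin{equation}\label{E:koszul_homs}
\begin{aligned}
\RHom(P_\tau,K_E(\sigma))&=\Hom_G(\tau,\sigma\otimes\Sym E'^\ast),\\
\RHom(K^E(\sigma),P_\tau)&=\Hom_G(\sigma,\tau\otimes\Sym E'^\ast).
\end{aligned}
\end{equation}
We use these complexes for $E=X_+$, $X_-$ and $X$, where they all lie in $\cK$. When $E=X_\pm$ we write $K_\pm$ and $K^\pm$.

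\subsection{Proof of Theorem \ref{T:rank_two}}

Attach to each $\sigma$ the coordinates
\[
s(\sigma)=\langle\lambda,\chi_\sigma-\theta\rangle+w_+/2,\qquad t(\sigma)=h(\chi_\sigma-\theta)+a/2.
\]
Both are irrational, and $\{\eta_\lambda,\eta_{-\lambda}\}=\{w_+,w_-\}$. So $\cB(\theta,\ell)$ is indexed by the rectangle
\[
\Sigma_0=\{0\le s<w_+,\ 0\le t<a\}.
\]
We enlarge it to the finite L-shaped set
\[
\Sigma=\Sigma_0\cup\{w_+\le s<w_-,\ 0\le t<a_+\}.
\]
Order $\Irr(G)$ by listing the following five regions in turn. Within each region, break ties by any fixed well-ordering. The last column defines $K_\sigma$ for every $\sigma\notin\Sigma$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
&\text{region}&\text{order}&K_\sigma\\\hline
1&\Sigma_0&\text{arbitrary}&\\\hline
2&s\ge w_+,\ 0\le t<a&s\text{ increasing}&K_+(\sigma)\ \text{ if }t\ge a_+\\
&&&K^-(\sigma)\ \text{ if }t<a_+\text{ and }s\ge w_-\\\hline
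3&s<0,\ 0\le t<a&s\text{ decreasing}&K_-(\sigma)\ \text{ if }t\ge a_-\\
&&&K^+(\sigma)\ \text{ if }t<a_-\\\hline
4&t\ge a&t\text{ increasing}&K_X(\sigma)\\\hline
5&t<0&t\text{ decreasing}&K^X(\sigma)
\end{array}
\]
Since $s$ and $t$ take values in cosets of $\bZ$, this is a well-ordering. A bounded region contains finitely many $\sigma$, so $\Sigma$ lies in a finite initial segment. We check the three conditions of Proposition \ref{P:criterion}.

\medskip
\noindent\textit{Condition (a).}
Let $P_\tau$ be a summand of a term of $K_\sigma$ other than the term $P_\sigma$. In regions 2 and 3, the inequality on $t(\sigma)$ in the last column ensures that $0\le t(\tau)<a$.

In region 2 we have $0\le s(\tau)<s(\sigma)$, because $K_+$ lowers $s$ by at most $w_+$ and $K^-$ lowers it by at most $w_-$. In region 3 we have $s(\tau)>s(\sigma)$. In region 4 we have $0\le t(\tau)<t(\sigma)$, and in region 5 we have $t(\sigma)<t(\tau)<a$. In every case $\tau\prec\sigma$.

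\medskip
\noindent\textit{Condition (b).}
Consider the group in \eqref{E:koszul_homs} that involves $K_\sigma$, and let $\tau\ne\sigma$. In region 2 this group vanishes unless $s(\tau)>s(\sigma)$, whereas every $\tau\prec\sigma$ has $s(\tau)\le s(\sigma)$. In region 3 it vanishes unless $s(\tau)<s(\sigma)$, whereas every $\tau\prec\sigma$ has $s(\tau)\ge s(\sigma)$. In regions 4 and 5 it vanishes because $E'=0$.

\medskip
\noindent\textit{Condition (c).}
Let $\cK'\subset\cK$ be the thick subcategory generated by the $K_\sigma$. By \eqref{E:selfdual}, regions 4 and 5 together supply $K_X(\sigma)$ for every $\sigma$.

Among the $\sigma$ with $a_+\le t<a$, region 2 supplies $K_+(\sigma)$ when $s\ge w_+$. By \eqref{E:selfdual}, region 3 supplies it when $s<w_+$. Now the Koszul resolution of the origin in $X_-$ builds $K_X(\sigma)$ from the objects $K_+(\sigma\otimes\bigwedge^jX_-^\ast)$. The first and last of these have heights differing by $a_-$, and the others lie strictly between. The interval $[a_+,a)$ has length $a_-$. So induction on $t$, upwards and downwards, gives $K_+(\sigma)\in\cK'$ for all $\sigma$.

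In the same way, regions 2 and 3 supply $K_-(\sigma)$ whenever $a_-\le t<a$, and it follows that $K_-(\sigma)\in\cK'$ for all $\sigma$.

An equivariant coherent sheaf supported on $X_+\cup X_-$ has a finite filtration whose quotients are sheaves on $X_+$ or on $X_-$. These have finite resolutions by sums of the sheaves $\cO_{X_\pm}\otimes\sigma\simeq K_\mp(\sigma)$. Hence $\cK'=\cK$, and the theorem follows. \qed

\subsection{Example: weighted blow-ups of the plane}

For $m\ge1$, let $G=\bG_m^2$ act on $X_+$ with weights $(1,0),(0,1)$ and on $X_-$ with weights $(-1,1),(-m,1)$. Hypotheses \ref{H:main} hold with $h(i,j)=i+(m+1)j$ and $\ell=(-1,2)$. The quotient $Y_m$ is the stacky blow-up of $\bP^2$ at a point with weights $(1,m)$. Since $\omega^\ast=(-m,3)$, the parameter $\ell$ is close to $\omega^\ast$ exactly when $m\le3$.

\begin{prop}\label{P:blowup}
Every $Y_m$ has a tilting bundle. It has one that is a direct sum of line bundles if and only if $m\le3$.
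\end{prop}

\begin{proof}
By Theorem \ref{T:rank_two} and \cite{HLK}, it remains to exclude line bundles when $m\ge4$. Every line bundle has the form $\cO(\chi)$ with $\chi\in\bZ^2$. Write $\chi-\psi=(i,j)$. The K\"unneth formula on $(\bA^2\setminus0)^2$ shows that $\Ext^1(\cO(\chi),\cO(\psi))\neq0$ if
\[
(i,j)\in(1,1)+\bN(0,1)+\bN(1,-1)=\{i\ge1,\ i+j\ge2\},
\]
and that $\Ext^2(\cO(\chi),\cO(\psi))\ne0$ if
\[
(i,j)\in(-m,3)+\bN(1,0)+\bN(-m,1)=\{j\ge3,\ i\ge-m(j-2)\}.
\]
If $j\ge3$ and $(i,j)$ is not in the second set, then $-i\ge4(j-2)+1\ge j+2$, so $(-i,-j)$ is in the first. The first set also contains $(i,0)$ for all $i\ge2$. So a set of line bundles with no higher extensions occupies at most three rows, with at most two members in each. But $\rank K_0(Y_m)=m+3>6$ by Recollection \ref{R:K}.
\end{proof}

\section{Nef-Fano GIT quotients by \texorpdfstring{$G$}{G} of arbitrary rank}\label{S:any_rank}

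In this section we prove Theorem \ref{T:any_rank}(1). A bar denotes the image of a weight in $\overline M_\bR:=M_\bR/\bR\omega^\ast$, and we put $b_i=\overline\beta_i$. If $G$ has rank two and $\overline\ell=0$, the statement is \cite[Thm.~4.1]{HLK}, so we exclude this case.

Until the end of the proof we assume that $G$ is connected. We use the genericity of $\theta$ only through the conditions
\begin{equation}\label{E:generic}
h(\theta)\notin\bQ,\qquad \langle\lambda,\theta\rangle\notin\bQ\ \text{ for all }\lambda\in N\text{ with }\langle\lambda,\ell\rangle\neq0.
\end{equation}
They persist when a group is replaced by its identity component.

\subsection{The semistable locus}

Let $G'$ be the identity component of $\ker(\omega^\ast)$, with maximal torus $T'\subset T$. Its real weight space is $\overline M_\bR$. We identify this space with its dual $(\omega^\ast)^\perp$ by a $W$-invariant inner product. Let $Z\subset X$ be the $\ell$-semistable locus for $G'$, and let $\cN\subset X$ be the null cone of $G'$.

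We use Luna's criterion \cite{Lu75} in the following form: if a torus $S\subset G'$ fixes $x$, then $G'x$ is closed if and only if the orbit of $x$ under the centralizer of $S$ is closed.

\begin{lem}\label{L:locus}
We have $\Xss(\ell)=Z\setminus\cN$, and $G'$ acts on $Z$ with finite stabilizers.
\end{lem}

\begin{proof}
The cone $C(x)$ contains $\omega^\ast+\epsilon\ell$ for all small $\epsilon>0$ if and only if $\omega^\ast\in C(x)$ and $\ell\in C(x)+\bR\omega^\ast$. As heights are positive, the first condition says that $0$ lies in the convex hull of the $b_i$ occurring in $x$. The second says that $\overline\ell$ lies in their cone. Since $G=\lambda_0(\bG_m)G'$, the Hilbert--Mumford criterion gives $\Xss(\ell)=Z\setminus\cN$.

The second claim is trivial in rank one. Suppose that $\overline\ell\neq0$ and that some point of $Z$ has an infinite stabilizer. Passing to a closed orbit in $Z$, whose stabilizer is reductive, we find a cocharacter $\mu\ne0$ of $T'$ whose fixed subspace $X^\mu$ meets $Z$. Then $\overline\ell$ lies in the cone of the weights of $X^\mu$, so one of these weights $b$ has $\langle b,\overline\ell\rangle>0$. Roots are orthogonal to $\overline\ell$, so none is proportional to $b$. Thus the centralizer of $(\ker b)^\circ$ in $G'$ is $T'$.

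By quasi-symmetry some weight $b'$ is a negative multiple of $b$. Let $x\in X^\mu$ be a sum of non-zero vectors of weights $b$ and $b'$. Its $T'$-orbit is closed, so $G'x$ is closed and $x\notin\cN$. The non-empty open subsets $X^\mu\cap Z$ and $X^\mu\setminus\cN$ of $X^\mu$ must meet. This gives a point of $\Xss(\ell)$ fixed by $\mu$, a contradiction.

It remains to rule out $\overline\ell=0$ when $G$ has rank at least three. In that case $Z=X$, so every point with an infinite stabilizer lies in $\cN$. By Luna's criterion, no $b_i$ is zero. Let $L$ be a line that contains a weight, and let $X_L$ be the sum of the weight spaces on $L$. The torus $(\ker L)^\circ\subset T'$ is non-trivial and fixes $X_L$, so its centralizer has no non-zero closed orbit in $X_L$.

By quasi-symmetry this centralizer is not $T'$. So $L$ contains a root, and $X_L$ is a representation of the corresponding $\mathrm{SL}_2$ with no non-constant invariants. The only such non-zero representation is the standard one. Therefore $\dim X\le|\Phi|<\dim G$, and no point has a finite stabilizer. This contradicts Hypotheses \ref{H:main}.
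\end{proof}

\subsection{Reduction to the infinite cylinder}

For a dominant weight $\chi$, write $P_\chi=\cO_X\otimes V(\chi)$. Let $\rho$ be the half sum of the positive roots, and put
\[
\Delta=\overline\theta+\sum_i\bigl[-b_i/4,\ b_i/4\bigr],\qquad
\Omega=\{\chi\in M\text{ dominant}:\overline{\chi+\rho}\in\Delta\}.
\]
The polytope $\Delta$ is $W$-invariant. Since $\sum b_i=0$, for dominant $\mu\in(\omega^\ast)^\perp$ we have
\[
\eta_{\mu}/2=\eta_{-\mu}/2=\tfrac14\textstyle\sum_i|\langle\mu,b_i\rangle|-\langle\mu,\rho\rangle.
\]
Membership of a dominant point in $\Delta$ can be tested against dominant $\mu$. Hence $\chi\in\Omega$ if and only if all weights $\chi'$ of $V(\chi)$ satisfy
\begin{equation}\label{E:cylinder}
|\langle\mu,\chi'-\theta\rangle|\le\eta_\mu/2\quad\text{for all }0\ne\mu\in(\omega^\ast)^\perp.
\end{equation}
These inequalities are strict if $\overline{\chi+\rho}$ lies in the interior of $\Delta$. Let $\cW=\langle P_\chi:\chi\in\Omega\rangle\subset\DCoh(X/G)$.

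The next two lemmas are a form of the magic window theorem of \cite{HLS20}. That theorem assumes that $\ell$ is generic for the maximal torus, so we give proofs under our hypotheses.

\begin{lem}\label{L:faithful}
Restriction $\cW\to\DCoh(Z/G)$ is fully faithful. This requires only \eqref{E:generic}, and neither quasi-symmetry nor finiteness of stabilizers.
\end{lem}

\begin{proof}
We use Teleman's quantization theorem \cite{T00}, in the form given in \cite{HL15}. It says that $R\Gamma(X,\cO\otimes U)^{G'}\to R\Gamma(Z,\cO\otimes U)^{G'}$ is an isomorphism if the $\lambda$-weights of $U$ are less than $\eta_\lambda$ for every cocharacter $\lambda$ of $T'$ with $\langle\lambda,\ell\rangle<0$. For such $\lambda$, the inequality \eqref{E:cylinder} is strict by \eqref{E:generic}. So the theorem applies to $U=V(\psi)^\ast\otimes V(\chi)$ for $\psi,\chi\in\Omega$. Now take $G$-invariants.
\end{proof}

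\begin{rec}[{\cite[Props.~3.8, 3.9]{HLS20}, \cite[\S4.1]{HLK}}]\label{R:complexes}
Let $B$ be the Borel subgroup of negative roots, and let $\mu\in N_\bR$ and $\chi\in M$ be dominant. Write $\beta_J=\sum_{i\in J}\beta_i$. Let $\psi^+$ be the dominant weight of the form $w(\psi+\rho)-\rho$; if there is none, put $P_{\psi^+}=0$.

Let $C_{\mu,\chi}$ be the derived pushforward to $X$ of the line bundle on $G\times^BX^{\mu\le0}$ defined by $\chi$. It is supported on $G\cdot X^{\mu\le0}$. It is an iterated extension of one copy of $P_\chi$ and of shifts of the bundles
\[
P_{(\chi-\beta_J)^+},\qquad\emptyset\neq J\subset\{i:\langle\mu,\beta_i\rangle>0\}.
\]
Dually, $D_{\mu,\chi}:=C_{-w_0\mu,-w_0\chi}^\vee$ is supported on $G\cdot X^{\mu\ge0}$, where $w_0$ is the longest element of $W$. It is an iterated extension of one copy of $P_\chi$ and of shifts of
\[
P_{(\chi+\beta_J)^+},\qquad\emptyset\neq J\subset\{i:\langle\mu,\beta_i\rangle<0\}.
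\]
\end{rec}

\begin{lem}\label{L:cylinder}
\leavevmode
\begin{enumerate}
\item Restriction $\cW\to\DCoh(Z/G)$ is an equivalence.
\item The inclusion $\cW\subset\DCoh(X/G)$ has a right adjoint.
\item If $\chi\in\Omega$, then $\overline{\chi+\rho}$ lies in the interior of $\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with two observations about a vector $0\neq\mu\in(\omega^\ast)^\perp$.

First, $Z$ is disjoint from $G\cdot X^{\mu\le0}$ if $\langle\mu,\ell\rangle\ge0$, and from $G\cdot X^{\mu\ge0}$ if $\langle\mu,\ell\rangle\le0$. This is because $\overline\ell$ is interior to the weight cone of every point of $Z$, by Lemma \ref{L:locus} and \S\ref{S:prelim}. So for dominant $\mu$, at least one of $C_{\mu,\chi}$ and $D_{\mu,\chi}$ vanishes on $Z$.

Second, suppose that $p$ maximizes $\mu$ on $\Delta$. Then
\begin{equation}\label{E:fits}
p-b_J\in\Delta\ \text{ if }J\subset\{i:\langle\mu,b_i\rangle>0\},\qquad
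p+b_J\in\Delta\ \text{ if }J\subset\{i:\langle\mu,b_i\rangle<0\}.
\end{equation}
Indeed, quasi-symmetry gives $\Delta=\overline\theta+\sum_L[-e_L/2,e_L/2]$, where $L$ runs over the lines spanned by weights and $\pm e_L$ are the sums of the weights on the two rays of $L$. If $\langle\mu,e_L\rangle>0$, then the component of $p$ in the segment indexed by $L$ is $e_L/2$. The operations in \eqref{E:fits} subtract at most $e_L$ from each such component, and leave the others alone.

Now let $\chi\notin\Omega$ be dominant, and put $x=\overline{\chi+\rho}$. Let $p$ be the point of $\Delta$ nearest to $x$, and put $\mu=x-p$, so that $p$ maximizes $\mu$ on $\Delta$. For $w\in W$,
\[
\langle w\mu,x\rangle=\langle w\mu,p\rangle+\langle w\mu,\mu\rangle\le\langle\mu,p\rangle+\langle\mu,\mu\rangle=\langle\mu,x\rangle.
\]
As $x$ is strictly dominant, $\mu$ is dominant.

For non-empty $J$ as in \eqref{E:fits}, the distance from $x\mp b_J$ to $\Delta$ is at most $|\mu|$. If it were equal to $|\mu|$, then $p\mp b_J$ would be the nearest point, and so it would maximize $\mu$ on $\Delta$. This is false. Distance to $\Delta$ is $W$-invariant. So every piece $P_\psi$ of $C_{\mu,\chi}$ or $D_{\mu,\chi}$, other than the distinguished copy of $P_\chi$, has $\overline{\psi+\rho}$ strictly closer to $\Delta$ than $x$ is. The possible distances form a discrete set. Induction and the first observation show that $\cW$ generates $\DCoh(Z/G)$. With Lemma \ref{L:faithful}, this proves (1).

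For the same $\chi$ and $\mu$, every weight $\chi'$ of $\chi\otimes\Sym(X^{\mu\le0})^\ast$ satisfies $\langle\mu,\chi'\rangle\ge\langle\mu,\chi\rangle$. Hence $\overline{\chi'+\rho}\notin\Delta$, and the Borel--Weil--Bott theorem gives $C_{\mu,\chi}\in\cW^\perp$. The same induction, using only the complexes $C_{\mu,\chi}$, shows that $\cW$ and $\cW^\perp$ generate $\DCoh(X/G)$ as a triangulated category. This proves (2).

Finally, suppose that $\chi\in\Omega$ and that $x=\overline{\chi+\rho}$ maximizes some $\mu\ne0$ on $\Delta$. Again $\mu$ is dominant. By \eqref{E:fits}, both $C_{\mu,\chi}$ and $D_{\mu,\chi}$ lie in $\cW$. One of them vanishes on $Z$, so it is zero by Lemma \ref{L:faithful}. But its class in $K_0(X/G)$ is non-zero, since $P_\chi$ is its only piece of height $h(\chi)$. This contradiction proves (3).
\end{proof}

\subsection{Reduction to the barrel window}

The Koszul complex of the origin spans an interval of heights of length $a$, but it does not fit in the cylinder. The next lemma provides a substitute that does.

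\begin{lem}\label{L:relations}
For every $\chi\in\Omega$ there is a bounded complex $S_\chi$ that is acyclic on $X\setminus\cN$ and whose terms are sums of bundles $P_\psi$ with $\psi\in\Omega$. The bundles $P_\chi$ and $P_{\chi-\omega^\ast}$ each occur once, and every other $P_\psi$ that occurs satisfies $h(\chi)-a<h(\psi)<h(\chi)$.
\end{lem}

\begin{proof}
Apply the right adjoint of Lemma \ref{L:cylinder}(2) to the sheaf $\cO_{\{0\}}\otimes V(\chi)$, and call the result $S_\chi$. For $\psi\in\Omega$ we have
\begin{equation}\label{E:simple}
\RHom(P_\psi,S_\chi)=\begin{cases}k&\text{if }\psi=\chi,\\0&\text{otherwise.}\end{cases}
\end{equation}

Let $f$ be a homogeneous non-constant $G'$-invariant function on $X$. It is an invariant section of $\cO_X\otimes\nu$ for a character $\nu\neq0$ with $\overline\nu=0$, and $\Omega+\nu=\Omega$. The complex $S_\chi$ is built from finitely many $P_\psi$, so \eqref{E:simple} gives $\Hom(S_\chi,S_\chi\otimes\nu^j)=0$ for $j\gg0$. Thus $f^j$ acts by zero on $S_\chi$, and $S_\chi$ is supported on $\cN$.

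By Lemma \ref{L:locus}, $Z/G'$ is a smooth Deligne--Mumford stack that is proper over $\Spec\cO_X^{G'}$. Let $d$ be its dimension. Its canonical bundle, with its natural $G/G'$-linearization, is given by the character $-\omega^\ast$. The restriction of $S_\chi$ has proper support, since it lies over a single point of $\Spec\cO_X^{G'}$. Serre duality, after taking $G/G'$-invariants and using Lemma \ref{L:faithful}, gives
\begin{equation}\label{E:cosimple}
\RHom(S_\chi,P_\psi)\cong\RHom(P_{\psi+\omega^\ast},S_\chi)^\ast[-d]=\begin{cases}k[-d]&\text{if }\psi=\chi-\omega^\ast,\\0&\text{otherwise.}\end{cases}
\end{equation}

Represent $S_\chi$ by a minimal complex of sums of $P_\psi$ with $\psi\in\Omega$. Its differential strictly increases heights. If $P_\psi$ has the largest height among the summands, then $\RHom(P_\psi,S_\chi)$ is its multiplicity space. By \eqref{E:simple}, $\psi=\chi$ and the multiplicity is one. In the same way, \eqref{E:cosimple} shows that a single $P_{\chi-\omega^\ast}$ is the only summand of smallest height.
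\end{proof}

\begin{proof}[Proof of Theorem \ref{T:any_rank}(1)]
By Lemma \ref{L:cylinder}(3) and \eqref{E:generic}, the collection $\cB(\theta,\omega^\ast)$ consists of the $P_\chi|_Y$ with $\chi\in\Omega$ and $|h(\chi-\theta)|<a/2$. Moreover, their weights, translated by $-\theta$, satisfy the inequalities \eqref{E:window} for $\omega^\ast$ strictly.

The bundles $P_\chi|_Y$ with $\chi\in\Omega$ generate $\DCoh(Y)$, by Lemma \ref{L:cylinder}(1) and because $Y$ is open in $Z/G$. If $h(\chi-\theta)>a/2$, then $S_\chi$ expresses $P_\chi|_Y$ through bundles $P_\psi|_Y$ with $\psi\in\Omega$ and $-a/2<h(\psi-\theta)<h(\chi-\theta)$. If $h(\chi-\theta)<-a/2$, then $S_{\chi+\omega^\ast}$ does the same with $h(\chi-\theta)<h(\psi-\theta)<a/2$. By induction on the height, $\cB(\theta,\omega^\ast)$ generates $\DCoh(Y)$.

Now let $G$ be possibly disconnected, and let $f:\Xss/G^\circ\to Y$ be the natural finite \'etale cover. Every $F\in\DCoh(Y)$ is a summand of $f_\ast f^\ast F$. The functor $f_\ast$ induces representations from $G^\circ$ to $G$, which replaces weights by $W$-translates. So $\cB(\theta,\omega^\ast)$ split-generates $\DCoh(Y)$. Restriction to $G^\circ$ shows that its weights again satisfy the strict inequalities.

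Since $\eta_\lambda$ is continuous in $\lambda$, these finitely many weights also lie in $\theta+\nabla_{\omega^\ast+\epsilon\ell}$ for small rational $\epsilon>0$. The corresponding collection $\cB(\theta,\omega^\ast+\epsilon\ell)$ on $Y$ is strong exceptional by \cite[Prop.~2.16]{HLK}. Hence so is $\cB(\theta,\omega^\ast)$, and an exceptional collection that split-generates is full.
\end{proof}

\subsection{Example: projectivized quasi-symmetric representations}

Let $X$ be a quasi-symmetric representation of a connected reductive group $G'$, for instance a self-dual one. Let $G=G'\times\bG_m$, where $\bG_m$ acts by scaling. Then $X$ is quasi-symmetric modulo $\omega^\ast$. Suppose that $G'$ has a non-constant invariant, and a character $\ell'$ whose semistable locus is non-empty with finite stabilizers. Then Theorem \ref{T:any_rank}(1) applies to $\ell=\omega^\ast+\epsilon\ell'$ for small $\epsilon>0$.

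For example, take $G'=\GL_m$, $\ell'=\det$ and $X=\End(k^m)^{\oplus g}\oplus k^m\oplus(k^m)^\ast$ with $g\ge1$. Here $G$ has rank $m+1$. The stack $Y$ parametrizes, up to conjugation and scaling, the tuples outside the null cone that consist of $g$ matrices, a cyclic vector and a covector.

\section{Necessity of quasi-symmetry for a torus}

We now prove Theorem \ref{T:any_rank}(2), keeping the notation of Section \ref{S:any_rank}. We regard $b=(b_i)$ as a family in the group $M/\bZ\omega^\ast$, whose rank we denote by $e$. There is nothing to prove if $e\le1$, so let $e\ge2$. The proof reduces to the following inequality in the plane.

\begin{lem}\label{L:energy}
Let $c_1,\dots,c_n\in\bZ^2$ span $\bR^2$ and sum to zero. Then
\[
\area\Bigl(\sum_i[-c_i/4,c_i/4]\Bigr)\le r(c),
\]
with equality only if the $c_i$ on each line through the origin sum to zero.
\end{lem}

\begin{proof}
Discard the zero vectors. Choose real coordinates that preserve area and make a generic $\xi$ vertical. Write $c_i=x_i(1,u_i)$ with $x_i\ne0$. Then $|\det(c_i,c_j)|=|x_ix_j||u_i-u_j|$, and the area in question is $\frac14\sum_{i<j}|\det(c_i,c_j)|$.

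The cone of a basis $c_i,c_j$ contains one of $\pm\xi$ exactly when $x_ix_j<0$. So $2r(c)=r(c,\xi)+r(c,-\xi)$ is the sum of $|\det(c_i,c_j)|$ over those pairs $i<j$. Using $\sum x_i=0$, we obtain
\[
4\bigl(r(c)-\area\bigr)=-\sum_{i<j}x_ix_j|u_i-u_j|=\int_\bR\Bigl(\sum_{u_i\le u}x_i\Bigr)^2du.
\]
(The second equality is the classical formula for the energy distance on a line.) The integral vanishes only if the $x_i$ with any given slope sum to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:any_rank}(2)]
Moving $\ell$ inside its open chamber, we may assume that it lies on no hyperplane spanned by $\omega^\ast$ and the weights, or by weights alone.

\medskip
\noindent\textit{Step 1: $\rank K_0(Y)=r(b)$.}
\medskip

The family $(\beta_1,\dots,\beta_n,-\omega^\ast)$ sums to zero. We compute its invariant $r$ at the two points $\pm\omega^\ast+\epsilon\ell$, for small $\epsilon>0$. In a basis that contains $-\omega^\ast$, the coefficient of $-\omega^\ast$ in these points is $\mp1+O(\epsilon)$. The other coefficients are those of $\epsilon\overline\ell$ in the corresponding basis of $\overline M_\bR$. The cone of a basis that omits $-\omega^\ast$ cannot contain the second point, which has negative height. So the first point gives $\rank K_0(Y)$, and the second gives $r(b)$.

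For generic $\theta$, the members of $\cB(\theta,\omega^\ast)$ are a set of representatives for $\Omega/\bZ\omega^\ast$. Our assumption therefore gives $|\Omega/\bZ\omega^\ast|\ge r(b)$.

\medskip
\noindent\textit{Step 2: every projection to a plane along weights is quasi-symmetric.}
\medskip

Let $(b_i)_{i\in S}$ be $e-2$ linearly independent weights. Put $A=M/(\bZ\omega^\ast+\sum_{i\in S}\bZ\beta_i)$, and let $c$ be the image in $A$ of $(\beta_i)_{i\notin S}$. Take $\xi=\ell+R\sum_{i\in S}\beta_i$ for a large integer $R$. Let $\cY=Z_\xi/T$, where $Z_\xi$ is the $\xi$-semistable locus for $G'$. Let $\cY'\subset\cY$ be the open substack on which the coordinates indexed by $S$ are non-zero. Because $R$ is large, a point with these coordinates non-zero lies in $Z_\xi$ exactly when its other coordinates are semistable for the weights $c$.

Let $q$ be the class of the character $\omega^\ast$. The pavings of Recollection \ref{R:K} are stable under $T/\ker(\omega^\ast)\cong\bG_m$. They show that $K_0(\cY)$ and $K_0(\cY')$ are free $\bZ[q^{\pm1}]$-modules, of ranks $r(b)$ and $r(c)$ respectively.

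Lemma \ref{L:faithful} applies with $\xi$ in place of $\ell$. So the $P_\chi$ with $\chi\in\Omega$ form an exceptional collection on $\cY$, and their classes are independent over $\bZ$. Representatives of $\Omega/\bZ\omega^\ast$ are therefore independent over $\bQ(q)$. By Step 1 they span $K_0(\cY)\otimes_{\bZ[q^{\pm1}]}\bQ(q)$, so their restrictions span $K_0(\cY')\otimes_{\bZ[q^{\pm1}]}\bQ(q)$.

Two characters with the same image in $A$ have proportional classes on $\cY'$. Hence at least $r(c)$ elements of $A$ map into the image of $\Delta$ in $A_\bR$. That image is a translate of $\sum[-c_i/4,c_i/4]$, and the bound holds for almost all translates. Average over translates and divide by the order of the torsion subgroup of $A$. The result is that equality holds in Lemma \ref{L:energy}, so $c$ is quasi-symmetric.

\medskip
\noindent\textit{Step 3: completing the proof.}
\medskip

Call a subspace $F\subset\overline M_\bR$ a \emph{flat} if it is spanned by weights, and let $b(F)$ be the sum of the $b_i$ in $F$. Suppose that $\dim F=e-1$. By Step 2, $b(F)$ lies in every flat of dimension $e-2$ contained in $F$. These flats have zero intersection, so $b(F)=0$.

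Now let $\dim F=j\le e-2$, and assume that $b(F')=0$ for all flats $F'$ of dimension $j+1$. The weights outside $F$ are partitioned among the $p\ge2$ such flats that contain $F$. Summing over these flats gives
\[
0=\sum_ib_i+(p-1)\,b(F)=(p-1)\,b(F).
\]
By descending induction, $b(F)=0$ for every line $F$. This is quasi-symmetry modulo $\omega^\ast$.
\end{proof}

\end{document}
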